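\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LG}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\hol}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pf}{\noindent\textbf{Proof -- }}
\newcommand{\ppf}[1]{\noindent\textbf{Proof of #1 -- }}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{A short proof of the large deviation principle\\
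for the Yang-Mills measure on a compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L\'evy and Norris that the Yang-Mills
energy governs the large deviations of the Yang-Mills measure on a compact
surface of small area. It covers all compact connected structure groups, all
bundles and all boundary conditions. It also supplies an additive constant
which the rate function needs when the constraints admit no flat connection.
\end{abstract}

\section*{Introduction}

On a compact surface, the Yang-Mills measure $P_T$ attaches to every path a
random element of a compact Lie group. It is meant to describe the holonomy of
a connection $\omega$ drawn with the weight $e^{-S(\omega)/2T}$, where $S$ is
the Yang-Mills energy and $T$ is a factor scaling the area. Its actual
definition, in physics \cite{Migdal,Witten} as in mathematics
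\cite{Driver,Sengupta_AMS,Levy_AMS,Levy_PTRF}, uses the heat kernel of the
group or a white noise, and does not mention $S$. L\'evy and Norris \cite{LN}
recovered the energy from the measure by an analogue of Schilder's theorem: as
$T$ tends to $0$, $P_T$ satisfies a large deviation principle whose rate
function is, up to an additive constant, $\frac12 S$ on the holonomies of $H^1$
connections and $+\infty$ elsewhere.

The measure has since been realized on spaces of distributional connections
\cite{Chevyrev,DN1,CDGRT}. In that setting, Dang and Nohra \cite{DN2} have
identified its weak limit at small area. Barashkov, Chandra, Chevyrev, Koller
and Mohamed \cite{BCCKM} have proved a Laplace principle for the Abelian
Yang-Mills-Higgs measure on the torus. These results do not contain the theorem
of \cite{LN}, of which we know no proof other than the original one.

That proof has two long parts. One is the construction of a connection of
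exactly minimal energy with given holonomies along the edges of a graph. This
connection is singular on the graph, and is assembled from local models at the
vertices, along the edges and in the faces. The other is the passage from
graphs to arbitrary paths, by contraction, exponential approximation and
projective limit, with a new identification of the rate function after each
step. We shorten them by two observations.

The first is that only the value of the minimum matters, and that it is
approached by smooth connections which are \emph{flat near the graph}. Two flat
connections on an annulus with the same monodromy are gauge equivalent, so the
pieces fit together without any estimate. The second is that the level sets of
the final rate function are \emph{continuous images of compact sets}. Once this
is known, it suffices to estimate the measure of small neighbourhoods of a
point, and each of them can be compared with an event on a single
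triangulation. We need no rate function for general finite families of paths,
and no theorem on the continuity of the holonomy with respect to the path.

The remaining ideas are those of L\'evy and Norris: to apply Varadhan's
estimate on a graph, to bound the energy from below by Sengupta's inequality
\cite{Sengupta_IE}, to use Abelian connections in the faces, to move an edge
across a thin disc, and to obtain compactness from Uhlenbeck's theorem. We use
none of their statements. Beyond textbook facts on Sobolev spaces, surfaces and
bundles, we quote three results, all of which are also quoted in \cite{LN}: the
existence of the measure, Uhlenbeck's theorem and Varadhan's estimate
(Theorems \ref{thm:exist}, \ref{thm:Uh} and \ref{thm:Var}). Our method does not
give the Lipschitz regularity of the exact minimizers, an auxiliary result of
\cite{LN} which is not part of the large deviation principle.

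Section \ref{sec:statement} contains the definitions and the statement. Section
\ref{sec:holonomy} shows that the rate function is well defined and has compact
level sets. Section \ref{sec:proof} proves the theorem, using connections which
are built in Section \ref{sec:construction}. The energy inequality is proved in
the appendix.

\section{The large deviation principle}\label{sec:statement}

\subsection{The Yang-Mills measure}

Let $M$ be a compact connected oriented surface with an area form $\sigma$. Let
$G$ be a compact connected Lie group with Lie algebra $\LG$, carrying a
bi-invariant metric of volume $1$. Let $\pi:\wG\to G$ be its universal
covering, with the lifted metric, and let $\Pi=\ker\pi$, a discrete central
subgroup. Distances are denoted by $d$, and the distances to the unit in $G$
and $\wG$ by $\rho$ and $\tilde\rho$. The heat kernels of $\frac12\Delta$ on
$G$ and $\wG$, started at the unit, are denoted by $p_t$ and $\tilde p_t$. They
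satisfy $p_t(x)=\sum_{\pi(y)=x}\tilde p_t(y)$.

We treat two cases together, and leave their data out of the notation.
\begin{itemize}
\item[] \emph{(Closed)} $\partial M$ is empty, and an element $z\in\Pi$ is
fixed.
\item[] \emph{(Boundary)} $\partial M$ consists of $k\geq1$ oriented loops
$b_1,\ldots,b_k$, and conjugacy classes $X_1,\ldots,X_k$ of $G$ are fixed. The
\emph{boundary conditions} require the holonomy along each $b_i$ to lie in
$X_i$. In the closed case they are void.
\end{itemize}

\subsubsection{Paths and graphs}

An \emph{edge} is an oriented, smoothly embedded compact arc in $M$. A
\emph{path} is a finite concatenation of edges, taken up to subdivision. A path
$c$ runs from $\un c$ to $\ov c$. Let $\M$ be the set of $G$-valued functions
$f$ on paths such that $f(c^{-1})=f(c)^{-1}$, and $f(c_1c_2)=f(c_2)f(c_1)$
whenever $\ov{c_1}=\un{c_2}$. We give $\M$ the product topology, for which it
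is compact and Hausdorff, and the cylinder $\sigma$-field $\C$.

A \emph{graph} is a finite set $\E$ of edges which meet only at their
endpoints, and there at non-zero angles, and whose union contains $\partial M$
and cuts $M$ into discs bounded by simple loops. The closures of these discs
form the set $\F$ of \emph{faces}. On each face $F$ we choose a vertex $o_F$,
and call $\partial F$ the positively oriented boundary loop based at $o_F$. An
element of $G^\E$ or $\wG^\E$ extends multiplicatively to the paths in the
graph. A \emph{triangulation} is a graph whose faces are smoothly embedded
triangles.

Two curves are \emph{transverse} if their tangent lines differ at every common
point, endpoints included. Transverse edges have finitely many common points.
We use the classical triangulability of surfaces with corners in the following
form.
\begin{itemize}
\item[(T)] \emph{Finitely many edges which are transverse to each other and to
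$\partial M$ are paths in a common triangulation.}
\end{itemize}

\subsubsection{The measure}

Fix a graph. In the closed case, let $\nu$ be the Haar probability measure on
$G^\E$. In the boundary case, let $\nu$ be the product of the Haar measures for
the edges not contained in $\partial M$ and of one probability measure for each
$b_i$: the one which is carried by $\{g(b_i)\in X_i\}$ and is invariant under
the transformations $g(e)\mapsto j(\ov e)^{-1}g(e)j(\un e)$ of the edges of
$b_i$. These transformations act transitively on that set. So in both cases
$\supp\nu$ is the set of configurations satisfying the boundary conditions.

For $g\in G^\E$, with a lift $\tilde g\in\wG^\E$, let $\Lambda(g)$ be the set
of all $y\in\wG^\F$ such that $\pi(y_F)=g(\partial F)$ for each $F$ and, in the
closed case only,
\begin{equation}\label{eq:constraint}
\prod_{F\in\F}\tilde g(\partial F)^{-1}y_F=z .
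\end{equation}
The factors lie in $\Pi$. Their product does not depend on the lift, because
each edge is run through once in each direction. Set
\begin{equation}\label{eq:density}
D_T(g)=\sum_{y\in\Lambda(g)}\prod_{F\in\F}\tilde p_{T\sigma(F)}(y_F),
\qquad\text{so that}\qquad
D_T(g)\leq\prod_{F\in\F}p_{T\sigma(F)}(g(\partial F)),
\end{equation}
with equality in the boundary case. The next theorem defines the Yang-Mills
measure.

\begin{theorem}[L\'evy \cite{Levy_AMS,Levy_PTRF}]\label{thm:exist}
Let $T>0$. The number $Z_T=\int D_T\,d\nu$ does not depend on the graph. There
is a unique probability measure $P_T$ on $(\M,\C)$ under which

1. for every graph, $f|_\E$ has the law $Z_T^{-1}D_T\,d\nu$;

2. $f(c_n)\to f(c)$ in probability whenever the paths $c_n$ have the same
endpoints as $c$, converge uniformly to $c$, and have lengths converging to
that of $c$.
\end{theorem}

We shall work with the unnormalized measure $\mu_T=Z_TP_T$.

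\subsection{Bundles, connections and the energy}\label{sec:bundles}

Fix a triangulation and $\theta\in(0,1)$. Let $F_\theta$ be the closed triangle
obtained by shrinking the face $F$ towards its centre by the factor $\theta$,
and set $N_\theta=M\setminus\bigcup_F F_\theta$. This open set retracts by
deformation onto the union of the edges. Hence a principal bundle over
$N_\theta$ with connected structure group has a smooth section, whose values at
the vertices can be prescribed.

Given a principal $G$-bundle $P$ over $M$, choose a smooth section $s$ over
$N_\theta$ and smooth sections $s_F$ over the faces, with $s_F(o_F)=s(o_F)$.
Write $s=s_F\psi_F$. Along $\partial F$, the map $\psi_F$ describes a loop in
$G$. Let $[\psi_F]\in\Pi$ be the endpoint of its lift starting at $1$. If $M$
is closed, the obstruction class $\oo(P)=\prod_F[\psi_F]$ is independent of all
choices and classifies $P$ up to isomorphism (\cite[\S\S29--34]{Steenrod}; the
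sign convention is that of \cite{Levy_PTRF}). If $M$ has a boundary, $P$ is
trivial. We now fix $P$, with $\oo(P)=z$ in the closed case.

An \emph{$H^1$ connection} $\omega$ on $P$ is one which differs from a fixed
smooth connection $\omega_0$ by a form of Sobolev class $H^1$. In a smooth
local section $s$ it is a $\LG$-valued $1$-form $\omega_s$, and
$\omega_{sj}=j\cdot\omega_s$, where
$j\cdot\alpha=\Ad(j^{-1})\alpha+j^{-1}dj$. Since $H^1\subset L^4$, the
curvature $\Omega=d\alpha+\frac12[\alpha\wedge\alpha]$ of an $H^1$ form
$\alpha$ is square-integrable. Writing $\Omega=*\Omega\,\sigma$, we define the
energy
$$S(\omega)=\int_M|{*\Omega}|^2\,d\sigma .$$

An $H^1$ form $\alpha$ has an $L^2$ trace on every edge. Along a path
$c:[0,1]\to M$ in its domain we can therefore solve
$\dot a_ta_t^{-1}=-\alpha(\dot c_t)$, $a_0=1$. We do so \emph{in $\wG$}, and
set $\hol\alpha c=a_1$. A $G$-valued map $j$ of class $H^2$ is continuous, and
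is of class $H^1$ along every edge. So the Leibniz rule shows, as for smooth
maps, that $j\cdot\alpha$ has curvature $\Ad(j^{-1})\Omega$ and that
\begin{equation}\label{eq:gauge}
\hol{j\cdot\alpha}c=\tilde\jmath_1^{\,-1}\hol\alpha c\,\tilde\jmath_0 ,
\end{equation}
where $t\mapsto\tilde\jmath_t$ is any continuous lift of $t\mapsto j(c_t)$.
Applied to $\psi_F$, this gives, for any connection on any bundle over a closed
surface,
\begin{equation}\label{eq:obstruction}
\oo(P)=\prod_{F\in\F}\hol{\omega_s}{\partial F}^{-1}
\hol{\omega_{s_F}}{\partial F}.
\end{equation}

\subsection{The rate function}

By (\ref{eq:gauge}), the rule $\tau_c(s(\un c))=s(\ov c)\,\pi\hol{\omega_s}c$,
extended by equivariance and concatenation, defines the parallel transport
$\tau_c$ of $\omega$ along any path. A \emph{framing} $r$ is a choice of one
point in each fibre of $P$, with no regularity. The holonomy of $\omega$ in the
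framing $r$ is the element $f\in\M$ given by $\tau_c(r(\un c))=r(\ov c)f(c)$.
We write $f\sim\omega$ if $f$ is the holonomy of $\omega$ in some framing. Let
$\A$ be the set of $H^1$ connections on $P$ which satisfy the boundary
conditions.

\begin{definition}
For $f\in\M$, set $I(f)=\frac12S(\omega)$ if $f\sim\omega$ for some
$\omega\in\A$, and $I(f)=+\infty$ otherwise.
\end{definition}

This is the function $I^{\rm YM}$ of \cite{LN}. Proposition \ref{prop:welldef}
shows that the choice of $\omega$ is immaterial.

\subsection{Statement of the theorem}

\begin{theorem}\label{thm:main}
In the closed case and in the boundary case, $I$ is lower semi-continuous and
has a finite minimum $I_{\min}$. For every $A\in\C$,
\begin{equation}\label{eq:main}
-\inf_{A^\circ}I\leq\liminf_{T\to0}T\log\mu_T(A)
\leq\limsup_{T\to0}T\log\mu_T(A)\leq-\inf_{\ov A}I .
\end{equation}
In particular $T\log Z_T\to-I_{\min}$, and $(P_T)_{T>0}$ satisfies the large
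deviation principle of speed $T$ with the good rate function $I-I_{\min}$.
\end{theorem}

\begin{remark}\rm
We have $I_{\min}=0$ exactly when $\A$ contains a flat connection. The last
assertion is then the statement of the two main theorems of
\cite[Section 1.4]{LN}. The arXiv version of that paper gives $I$ as the rate
function in all cases. This needs correcting when $I_{\min}>0$, since a rate
function for probability measures has infimum $0$. For example, on a disc with
boundary holonomy conjugate to $x\neq1$, one has $Z_T=p_{T\sigma(M)}(x)$ and
$I_{\min}=\rho(x)^2/2\sigma(M)$. The constant is lost in \cite[Section 3.1]{LN},
where $Z_T$ is discarded after being bounded from above only.
\end{remark}

\section{Properties of the $H^1$ holonomy}\label{sec:holonomy}

\subsection{Local properties}

Here the forms are $\LG$-valued and of class $H^1$ on a closed disc
$U\subset M$ with Lipschitz boundary.

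\begin{lemma}\label{lem:weak}
If $\alpha_n\to\alpha$ weakly in $H^1$, then the curvatures converge weakly in
$L^2$, and $\hol{\alpha_n}c\to\hol\alpha c$ for every path $c$ in $U$.
\end{lemma}

\pf The embedding $H^1\subset L^4$ is compact, and so is the trace map from
$H^1$ to the space $L^2$ of an edge \cite{Adams}. The first fact gives the
first claim. If $a$ and $a^n$ solve the holonomy equations of $\alpha$ and
$\alpha_n$, the curve $a^{-1}a^n$ has speed $|(\alpha-\alpha_n)(\dot c)|$. Its
length tends to $0$ by the second fact. \epf

The following inequality is due to Sengupta \cite{Sengupta_IE}. The appendix
contains a proof.

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $\phi:[0,1]^2\to U$ be smooth, and injective on the open square. Let $V$ be
its image, and assume that $\phi$ traces a path $l$ along the boundary of the
square. Then every form $\alpha$, with curvature $\Omega$, satisfies
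$$\tilde\rho(\hol\alpha l)^2\leq\sigma(V)\int_V|{*\Omega}|^2\,d\sigma .$$
\end{proposition}

It applies to the faces of a triangulation, through the map
$(t,u)\mapsto(t(1-u),u)$ from the square onto the standard triangle.

\subsection{Global properties}

The next argument is a short form of one in \cite[Section 2.1]{LN}.

\begin{proposition}\label{prop:welldef}
If $f\sim\omega$ and $f\sim\omega'$, then $S(\omega)=S(\omega')$.
\end{proposition}

\pf Regard $G$ as a group of matrices. On a coordinate square, let $\alpha$ and
$\alpha'$ represent the two connections in one smooth section. Comparing the
two framings gives a $G$-valued map $j$ such that
$$j(\ov c)=\pi\hol\alpha c\;j(\un c)\;\pi\hol{\alpha'}c^{-1}$$
for every path $c$ in the square. So $j$ is absolutely continuous along every
horizontal or vertical segment, with derivative $j\alpha'-\alpha j$. It is
bounded, and measurable because it is separately continuous. By Fubini's
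theorem, $dj=j\alpha'-\alpha j$ in the weak sense. The right-hand side is in
$L^4$, so $j\in W^{1,4}$. By the Leibniz rule it is then in $H^1$, so
$j\in H^2$. Thus $\alpha'=j\cdot\alpha$, and $|{*\Omega'}|=|{*\Omega}|$ almost
everywhere. \epf

\begin{theorem}[Uhlenbeck \cite{Uhlenbeck}; see \cite{Wehrheim} for boundaries]
\label{thm:Uh}
Every sequence of $H^1$ connections on $P$ with bounded energy has a
subsequence which converges weakly in $H^1$ after suitable gauge
transformations of class $H^2$.
\end{theorem}

\begin{proposition}\label{prop:compact}
For every $L\in\R$, the set $\{I\leq L\}$ is compact.
\end{proposition}

\pf There is an $R$ such that every connection of energy at most $2L$ is gauge
equivalent to one in the $H^1$ ball of radius $R$ around $\omega_0$. Otherwise
there would be a sequence of such connections whose orbits leave every ball.
This contradicts Theorem \ref{thm:Uh}, as weakly convergent sequences are
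bounded.

The closed ball is compact and metrizable in the weak topology. By Lemma
\ref{lem:weak}, the energy is lower semi-continuous on it, and the holonomy
$f_\omega\in\M$ in a fixed framing depends continuously on $\omega$. So
$$\mathcal K=\{\omega\in\A:\ S(\omega)\leq2L,\
\|\omega-\omega_0\|_{H^1}\leq R\}$$
is compact. Gauge transformations preserve $\A$, $S$ and the relation $\sim$.
Therefore $\{I\leq L\}$ is the image of the continuous map
$$G^M\times\mathcal K\to\M,\qquad
(j,\omega)\mapsto\big(c\mapsto j(\ov c)^{-1}f_\omega(c)j(\un c)\big),$$
where $G^M$, the set of all maps from $M$ to $G$, is compact in the product
topology. \epf

\section{Proof of the large deviation principle}\label{sec:proof}

\subsection{Holonomy along the edges of a triangulation (Laplace's method)}

Fix a triangulation. For $y\in\wG^\F$ and $g\in G^\E$, set
$$Q(y)=\sum_{F\in\F}\frac{\tilde\rho(y_F)^2}{2\sigma(F)},\qquad
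I^\E(g)=\min_{y\in\Lambda(g)}Q(y).$$
Near a given configuration the lift $\tilde g$ can be chosen continuously. Then
$\Lambda(g)$ consists of the families $(\tilde g(\partial F)z_F)$, with $(z_F)$
in a fixed subset of $\Pi^\F$, and only finitely many of these compete for the
minimum. So the minimum exists and $I^\E$ is continuous, hence bounded.

\begin{proposition}\label{prop:variational}
For every $g\in G^\E$, the infimum of $I$ over $\{f\in\M:f|_\E=g\}$ is
$I^\E(g)$ if $g\in\supp\nu$, and $+\infty$ otherwise.
\end{proposition}

\pf Let $f$ be the holonomy of $\omega\in\A$ in a framing $r$, with $f|_\E=g$.
Then $g\in\supp\nu$. Choose $s$ and $s_F$ as in Section \ref{sec:bundles}, with
$s=r$ at the vertices. Then $\tilde g(e)=\hol{\omega_s}e$ defines a lift of
$g$, and $y_F=\hol{\omega_{s_F}}{\partial F}$ is a lift of $g(\partial F)$. In
the closed case, (\ref{eq:obstruction}) gives (\ref{eq:constraint}). So
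$y\in\Lambda(g)$, and the energy inequality on each face yields
$I^\E(g)\leq Q(y)\leq\frac12S(\omega)=I(f)$.

The opposite inequality is Proposition \ref{prop:construction}, applied to a
minimizing $y$. \epf

\begin{theorem}[Varadhan \cite{Varadhan}; see \cite{Norris}]\label{thm:Var}
On a compact connected Riemannian manifold without boundary, the heat kernel
satisfies $-2t\log p_t(x,x')\to d(x,x')^2$ as $t\to0$, uniformly in $x$ and
$x'$.
\end{theorem}

\begin{proposition}\label{prop:discrete}
Let $O\subset G^\E$ be open, and set $W=\{f\in\M:f|_\E\in O\}$. Then
$$\lim_{T\to0}T\log\mu_T(W)=-\inf_WI .$$
\end{proposition}

\pf The group $\wG$ is the Riemannian product of a compact group and a
Euclidean space. Theorem \ref{thm:Var} and the formula for the Gaussian kernel
give $-2t\log\tilde p_t\to\tilde\rho^{\,2}$ uniformly on $\wG$. Hence
$D_T(g)=e^{o(1/T)}\sum_{y\in\Lambda(g)}e^{-Q(y)/T}$, uniformly in $g$. For
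$T\leq1$,
$$e^{-I^\E(g)/T}\leq\sum_{y\in\Lambda(g)}e^{-Q(y)/T}
\leq e^{-I^\E(g)/T}\,e^{I^\E(g)}\sum_{y\in\Lambda(g)}e^{-Q(y)} .$$
The last sum is bounded in $g$, since the points of a fibre of $\pi$ are
uniformly separated and $\wG$ has polynomial volume growth. Thus
$T\log D_T\to-I^\E$ uniformly. As $I^\E$ is continuous and $O$ is open,
$$T\log\mu_T(W)=T\log\int_OD_T\,d\nu\longrightarrow
-\inf_{O\cap\supp\nu}I^\E .$$
This limit is $-\inf_WI$ by Proposition \ref{prop:variational}. \epf

\subsection{Holonomy along arbitrary edges (Exponential approximation)}

Finitely many edges need not lie in a graph, so we bend them slightly. Call an
edge $e$ \emph{short} if $e=\Psi(\cdot,0)$ for some smooth embedding
$\Psi:[0,1]^2\to M$. Every edge is a concatenation of short ones. Indeed, near
any of its points, one obtains $\Psi$ by flowing the edge along a vector field
which is not tangent to it and points strictly inwards on $\partial M$.

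For a short edge $e$ and $0<\eta\leq1$, define
$$e^\eta(t)=\Psi\big(t,\eta\,t(1-t)\big),\qquad t\in[0,1].$$
These edges have the same endpoints as $e$. They meet each other only there,
and are pairwise transverse. They are transverse to $\partial M$: apart from
their endpoints they lie in the open square, and at the endpoints they point
strictly into a corner of the square. Let $v(\eta)$ be the area of the lens
between $e$ and $e^\eta$. It tends to $0$ with $\eta$.

\begin{lemma}\label{lem:lens}
Let $0<\eta<\frac12$, $\delta>0$ and
$B=\{f\in\M:d(f(e),f(e^\eta))>\delta\}$. Then
$$\inf_BI\geq\frac{\delta^2}{2v(\eta)}\qquad\text{and}\qquad
\limsup_{T\to0}T\log\mu_T(B)\leq-\frac{\delta^2}{2v(\eta)} .$$
\end{lemma}

\pf Apply the energy inequality to $\phi(t,u)=\Psi(t,u\eta\,t(1-t))$. Since
$\rho\circ\pi\leq\tilde\rho$, it gives
$d(f(e),f(e^\eta))^2\leq2v(\eta)I(f)$, which is the first claim.

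The edge $e$ may be tangent to $\partial M$ and lie in no graph, so we first
replace it by $e^\zeta$, with $0<\zeta<\eta$. Apply (T) to $e^\zeta$, $e^\eta$,
$e^{1/2}$ and $e^1$, and erase what lies inside the lens $V$ between the first
two and the lens $F_0$ between the last two. This gives a graph in which $V$
and $F_0$ are faces.

We now integrate out the edges, as is usual in two-dimensional lattice gauge
theory. Since $M$ is connected, the faces can be listed as $F_0,F_1,\ldots,F_m$
so that each $F_i$ with $i\geq1$ shares an edge $a_i$ with an earlier face.
This edge is not contained in $\partial M$ and borders no later face. Use the
bound (\ref{eq:density}), replace the factor of $F_0$ by its supremum, and
integrate over $g(a_1),\ldots,g(a_m)$ in this order. At step $i$, the Haar
distributed variable $g(a_i)$ occurs only in $g(\partial F_i)$, and occurs
there once. So each face other than $F_0$ and $V$ contributes
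$\int_Gp_{T\sigma(F_i)}=1$, and
$$\mu_T\big(d(f(e^\zeta),f(e^\eta))>\delta\big)\leq
\|p_{T\sigma(F_0)}\|_\infty
\int_{\{\rho>\delta\}}p_{T(v(\eta)-v(\zeta))}(x)\,dx .$$
Let $\zeta\to0$, with $T$ fixed. Then $f(e^\zeta)\to f(e)$ in probability by
Theorem \ref{thm:exist}. The condition defining $B$ is open, so
$$\mu_T(B)\leq\|p_{T\sigma(F_0)}\|_\infty
\int_{\{\rho>\delta\}}p_{Tv(\eta)}(x)\,dx .$$
The second claim now follows from Theorem \ref{thm:Var}. \epf

\begin{proposition}\label{prop:approx}
Let $e_1,\ldots,e_n$ be short edges, $\delta>0$ and $L\in\R$. There are paths
$c_1,\ldots,c_n$ in a common triangulation such that the set
$B=\{f\in\M:\max_id(f(e_i),f(c_i))>\delta\}$ satisfies
$$\inf_BI>L\qquad\text{and}\qquad\limsup_{T\to0}T\log\mu_T(B)\leq-L .$$
\end{proposition}

\pf If $e$ is short and $a$ is any edge, then $e^\eta$ is transverse to $a$ for
almost every $\eta$. Indeed, in the open square the $e^\eta$ are level curves
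of the submersion $\Psi(t,u)\mapsto u/(t(1-t))$. A tangency there makes $\eta$
a critical value of the restriction of this function to $a$, and Sard's theorem
applies. At each endpoint of $e$, at most one value of $\eta$ gives a tangency.

We can therefore choose successively $c_i=e_i^{\eta_i}$ transverse to
$c_1,\ldots,c_{i-1}$, with $\eta_i<\frac12$ so small that the area $v_i$ of its
lens satisfies $\delta^2/2v_i>L$. The result follows from (T) and Lemma
\ref{lem:lens}. \epf

\subsection{The whole process (Compactness)}

\ppf{Theorem \ref{thm:main}} The function $I$ has compact level sets by
Proposition \ref{prop:compact}, and is finite somewhere by Proposition
\ref{prop:variational}. This proves the first assertion.

Let $f\in\M$. By multiplicativity, the open sets
$$U_\delta=\{h\in\M:\max_id(h(e_i),f(e_i))<\delta\},$$
where $e_1,\ldots,e_n$ are short edges and $\delta>0$, form a basis of
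neighbourhoods of $f$. Given such data and $L\in\R$, take $c_1,\ldots,c_n$ and
$B$ from Proposition \ref{prop:approx}, and set
$$W=\{h\in\M:\max_id(h(c_i),f(e_i))<2\delta\}.$$
Proposition \ref{prop:discrete} applies to $W$, and the triangle inequality
gives
\begin{equation}\label{eq:sandwich}
U_\delta\subset W\cup B,\qquad W\subset U_{3\delta}\cup B .
\end{equation}

\emph{Lower bound.} Let $f\in A^\circ$ with $I(f)<\infty$. Choose the data so
that $U_{3\delta}\subset A$ and $L>I(f)$. Then $f\notin B$, so $f\in W$ by the
first inclusion. By the second,
$$-I(f)\leq\lim_{T\to0}T\log\mu_T(W)
\leq\max\Big(\liminf_{T\to0}T\log\mu_T(A),\,-L\Big).$$
As $-L<-I(f)$, we get $\liminf T\log\mu_T(A)\geq-I(f)$.

\emph{Upper bound.} Let $L<\inf_{\ov A}I$ and $f\in\ov A$. Since $\{I>L\}$ is
open, we can choose the data so that $I>L$ on $U_{3\delta}$. Then $I>L$ on $W$
by the second inclusion, and the first gives
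$\limsup T\log\mu_T(U_\delta)\leq-L$. Finitely many such sets $U_\delta$ cover
the compact set $\ov A$. Hence $\limsup T\log\mu_T(A)\leq-L$.

This proves (\ref{eq:main}). Taking $A=\M$ gives $T\log Z_T\to-I_{\min}$, and
the principle for $P_T=\mu_T/Z_T$ follows. \epf

\section{Connections of almost minimal energy with prescribed holonomy}
\label{sec:construction}

It remains to build the connections used in Proposition
\ref{prop:variational}. A triangulation is fixed.

\begin{proposition}\label{prop:construction}
Let $g\in\supp\nu$, $y\in\Lambda(g)$ and $\varepsilon>0$. There exist a smooth
connection $\omega\in\A$ and $f\sim\omega$ such that $f|_\E=g$ and
$\frac12S(\omega)\leq(1+\varepsilon)Q(y)$.
\end{proposition}

\pf \emph{In the faces.} The geodesics of $\wG$ through $1$ are the
one-parameter subgroups, so $y_F=\exp\xi_F$ for some $\xi_F\in\LG$ with
$|\xi_F|=\tilde\rho(y_F)$. Approximating the constant $1/\sigma(F)$ in $L^2$,
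choose a smooth function $u_F$ with compact support in the open face such that
$$\int_Fu_F\,d\sigma=1,\qquad
\int_Fu_F^2\,d\sigma\leq\frac{1+\varepsilon}{\sigma(F)} .$$
Let $\lambda_F$ be a primitive of $u_F\sigma$ on $F$, and set
$\beta_F=-\xi_F\lambda_F$. The curvature of $\beta_F$ is $-\xi_Fu_F\sigma$, and
$\hol{\beta_F}{\partial F}=\exp(\xi_F\int_{\partial F}\lambda_F)=y_F$ by
Stokes' formula. Choose $\theta<1$ such that each $u_F$ is supported in
$F_\theta$.

\emph{Near the edges.} Let $\tilde g$ be a lift of $g$. Since $N_\theta$
retracts onto the union of the edges, $\tilde g$ is the holonomy of a flat
$\wG$-bundle over $N_\theta$, read with respect to some points chosen above the
vertices. In a smooth section through these points, its connection is a flat
form $\alpha$ on $N_\theta$ with $\hol\alpha e=\tilde g(e)$ for all $e\in\E$.

\emph{Gluing.} On the annulus $F\setminus F_\theta$, the forms $\alpha$ and
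$\beta_F$ are flat. They have the same holonomy in $G$, namely $g(\partial F)$,
along the generator $\partial F$ of its fundamental group. So
$$\psi_F(m)=\pi\big(\hol{\beta_F}c\hol\alpha c^{-1}\big)$$
does not depend on the path $c$ joining $o_F$ to $m$ in the annulus. The map
$\psi_F$ is smooth, $\psi_F(o_F)=1$, and differentiating along $c$ gives
$\alpha=\psi_F\cdot\beta_F$. Glue the trivial $G$-bundles over $N_\theta$ and
over the open faces by requiring their unit sections to satisfy $s=s_F\psi_F$.
This relation also extends $s_F$ to the closed face. We obtain a bundle $P'$
over $M$, and a smooth connection $\omega$ on it with $\omega_s=\alpha$ and
$\omega_{s_F}=\beta_F$.

In the closed case, (\ref{eq:obstruction}) and (\ref{eq:constraint}) give
$\oo(P')=\prod_F\tilde g(\partial F)^{-1}y_F=z$. In the boundary case, all
bundles are trivial. So in both cases we may identify $P'$ with $P$. In any
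framing equal to $s$ at the vertices, the holonomy $f$ of $\omega$ satisfies
$f|_\E=g$. In particular $\omega\in\A$. Finally,
$$S(\omega)=\sum_{F\in\F}|\xi_F|^2\int_Fu_F^2\,d\sigma
\leq2(1+\varepsilon)Q(y),$$
as required. \epf

\section*{Appendix: The energy inequality}

\ppf{Proposition \ref{prop:energy}} Both sides of the inequality are continuous
for the $H^1$ norm, by Lemma \ref{lem:weak} and the embedding $H^1\subset L^4$.
So we may assume that $\alpha$ is smooth. We put $\phi^*\alpha$ in the
classical axial gauge. Let $j(t,u)\in\wG$ be its holonomy along the broken line
from $(0,0)$ through $(t,0)$ to $(t,u)$. Then $j\cdot\phi^*\alpha$ has trivial
holonomy along all these lines, so it equals $A(t,u)\,dt$ with $A(t,0)=0$. Its
curvature is $-\partial_uA\,dt\wedge du=\Ad(j^{-1})\phi^*\Omega$. Its holonomy
around the square is still $\hol\alpha l$, and only the top side contributes to
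it. Hence
$$\tilde\rho(\hol\alpha l)\leq\int_0^1|A(t,1)|\,dt
\leq\int_0^1\!\!\int_0^1|\partial_uA|\,du\,dt=\int_V|{*\Omega}|\,d\sigma ,$$
and the Cauchy-Schwarz inequality finishes the proof. \epf

\begin{thebibliography}{99}

\bibitem{Adams}
R.~A. Adams.
\newblock {\em Sobolev spaces}.
\newblock Academic Press, 1975.

\bibitem{BCCKM}
N.~Barashkov, A.~Chandra, I.~Chevyrev, A.~Koller and A.~Mohamed.
\newblock A variational approach for the 2D Abelian Yang-Mills-Higgs measure.
\newblock arXiv:2609.21972, 2026.

\bibitem{Chevyrev}
I.~Chevyrev.
\newblock Yang-Mills measure on the two-dimensional torus as a random
distribution.
\newblock {\em Comm. Math. Phys.}, 372:1027--1058, 2019.

\bibitem{CDGRT}
R.~Chhaibi, N.~V. Dang, Y.~Guedes Bonthonneau, G.~Rivi\`ere and T.~D. T\^o.
\newblock The Yang-Mills measure on surfaces via Morse theory.
\newblock arXiv:2607.24640, 2026.

\bibitem{DN1}
N.~V. Dang and E.~Nohra.
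\newblock The Yang-Mills measure on compact surfaces as a universal scaling
limit of lattice gauge models.
\newblock arXiv:2602.08591, 2026.

\bibitem{DN2}
N.~V. Dang and E.~Nohra.
\newblock Semiclassical analysis for Yang-Mills random connections on compact
surfaces.
\newblock arXiv:2607.19037, 2026.

\bibitem{Driver}
B.~K. Driver.
\newblock YM$_2$: continuum expectations, lattice convergence, and lassos.
\newblock {\em Comm. Math. Phys.}, 123:575--616, 1989.

\bibitem{Levy_AMS}
T.~L\'evy.
\newblock Yang-Mills measure on compact surfaces.
\newblock {\em Mem. Amer. Math. Soc.}, 166(790), 2003.

\bibitem{Levy_PTRF}
T.~L\'evy.
\newblock Discrete and continuous Yang-Mills measure for non-trivial bundles
over compact surfaces.
\newblock {\em Probab. Theory Related Fields}, 136:171--202, 2006.
arXiv:math-ph/0501014.

\bibitem{LN}
T.~L\'evy and J.~R. Norris.
\newblock Large deviations for the Yang-Mills measure on a compact surface.
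\newblock {\em Comm. Math. Phys.}, 261:405--450, 2006. arXiv:math-ph/0406027.

\bibitem{Migdal}
A.~A. Migdal.
\newblock Recursion equations in gauge field theories.
\newblock {\em Sov. Phys. JETP}, 42:413--418, 1975.

\bibitem{Norris}
J.~R. Norris.
\newblock Heat kernel asymptotics and the distance function in Lipschitz
Riemannian manifolds.
\newblock {\em Acta Math.}, 179:79--103, 1997.

\bibitem{Sengupta_AMS}
A.~Sengupta.
\newblock Gauge theory on compact surfaces.
\newblock {\em Mem. Amer. Math. Soc.}, 126(600), 1997.

\bibitem{Sengupta_IE}
A.~Sengupta.
\newblock A Yang-Mills inequality for compact surfaces.
\newblock {\em Infin. Dimens. Anal. Quantum Probab. Relat. Top.}, 1:1--16,
1998.

\bibitem{Steenrod}
N.~Steenrod.
\newblock {\em The topology of fibre bundles}.
\newblock Princeton University Press, 1951.

\bibitem{Uhlenbeck}
K.~K. Uhlenbeck.
\newblock Connections with $L^p$ bounds on curvature.
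\newblock {\em Comm. Math. Phys.}, 83:31--42, 1982.

\bibitem{Varadhan}
S.~R.~S. Varadhan.
\newblock On the behavior of the fundamental solution of the heat equation with
variable coefficients.
\newblock {\em Comm. Pure Appl. Math.}, 20:431--455, 1967.

\bibitem{Wehrheim}
K.~Wehrheim.
\newblock {\em Uhlenbeck compactness}.
\newblock European Mathematical Society, 2004.

\bibitem{Witten}
E.~Witten.
\newblock On quantum gauge theories in two dimensions.
\newblock {\em Comm. Math. Phys.}, 141:153--209, 1991.

\end{thebibliography}
\end{document}
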